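\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}

\renewcommand\d{\partial}
\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\per{{\rm per}}
\newcommand\cN{{\mathcal N}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cO{{\mathcal O}}
\renewcommand\Re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Nonlinear modulational stability of periodic\\ Kuramoto--Sivashinsky waves without damping estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf MR Subject Classification}: 35B35, 35B10.
\end{center}

\begin{abstract}
We give a short proof of the theorem of Barker, Johnson, Noble, Rodrigues and Zumbrun that spectrally stable periodic waves of the generalized Kuramoto--Sivashinsky equation are nonlinearly modulationally stable under localized perturbations. The class of data and the decay rates are unchanged. The main idea is to modulate only the critical Bloch modes, which are smooth, and to leave the rest of the solution, which decays faster, in the original coordinates. No derivatives are then lost and no energy estimate is needed. We carry out the linear analysis for the integrated equation, which has no Jordan block at the origin. Existence, regularity and decay all follow from one contraction in one weighted norm.
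\end{abstract}

\section{Introduction}

Periodic wave trains are among the basic patterns seen on falling liquid films and on flame fronts. A standard model for them is the generalized Kuramoto--Sivashinsky equation, which in a frame moving with speed $c$ reads
\begin{equation}\label{e:KS}
\d_tu-c\,\d_xu+\d_x^4u+\eps\,\d_x^3u+\delta\,\d_x^2u+\d_xf(u)=0,
\qquad \eps\in\R,\quad\delta>0 .
\end{equation}
Numerical studies going back to \cite{FST} show bands of spectrally stable periodic waves. Barker, Johnson, Noble, Rodrigues and Zumbrun \cite[Theorem 1.1]{BJNRZ}, adapting the method of \cite{JZ}, proved that such a wave $\bar u$ is nonlinearly stable. More precisely, if a solution $\tilde u$ starts as a small localized perturbation of $\bar u$, then $\tilde u(x+\psi(x,t),t)-\bar u(x)$ decays like a heat kernel for a suitable phase $\psi$. The phase stays small, but in general it does not decay.

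The need for this phase creates a dilemma. After the change of variables $x\mapsto x+\psi$ the equation is quasilinear, and iteration of Duhamel's formula loses derivatives. Without the change of variables the equation is semilinear, but it contains products of $\psi$ with the perturbation, and these decay too slowly. In \cite{JZ,BJNRZ}, and in the more general theory of \cite{JNRZ}, the lost derivatives are recovered by a nonlinear damping estimate, that is, a high-order energy estimate for the modulated equation. Later work offers two substitutes. The first couples the modulated equation to bounds on the unmodulated one \cite{RS,HJPR}; see \cite{Z} for its limitations when the phase does not decay. The second proves the damping estimate for $\tilde u-\bar u(\cdot-\psi)$ and then transfers it \cite{Z}. All of these run a regularity argument alongside the decay argument. A further complication is the Jordan block of the linearized operator at the origin, which is resolved in \cite{JZ,BJNRZ} by a singular rescaling of a reduced matrix. The same device underlies the more recent works \cite{JP,RW}.

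We remove both complications, by the following two observations.

First, \emph{the two sides of the dilemma concern different parts of the solution}. To close the iteration, the nonlinear flux has to be $\cO(t^{-3/4})$ in $L^2$. The critical Bloch modes decay only like $t^{-1/4}$ once the phase is removed, so they must be modulated. But they are as smooth as the coefficients allow, so losing derivatives on them is harmless. The remaining modes have limited smoothness. But they are exponentially damped, hence decay like the flux itself, so multiplying them by a small bounded phase is harmless. We therefore look for a solution of the form
\begin{equation}\label{e:ansatz}
\tilde u=(\bar u+v)\circ({\rm Id}+\psi)^{-1}+r ,
\end{equation}
where $v$ and $\psi$ carry the critical modes and the remainder $r$ is \emph{not} modulated.

Second, \emph{the Jordan block disappears on integrating the equation in $x$}. The generalized kernel of the integrated operator consists of true eigenfunctions and is spanned by $1$ and $\bar u$. Regular perturbation theory then suffices, and nothing about neighboring periodic waves is needed.

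As a result the proof is a single application of the contraction principle, with the flux as the unknown. It uses no damping or other energy estimate, no maximal regularity, no Green kernel, no separate local existence and continuation argument, and no second iteration to reach $L^\infty$. The nonlinear estimates use only the chain and product rules.

Several ingredients are taken from earlier work. The separation of critical and damped Bloch modes goes back to Schneider \cite{Sc}. Modulation by a change of the independent variable is used in \cite{DSSS,JZ,BJNRZ}. From \cite{JZ,BJNRZ} we also take the cancellation behind \eqref{e:cancel}, the normalization $\psi(0)=0$, and the comparison of the phase with an integrated Gaussian. Integrated coordinates are classical in the stability theory of viscous shocks \cite{Go,MN}. None of the results of these papers is used below. We rely only on basic facts about the Bloch transform, analytic perturbation theory \cite{Ka} and sectorial operators \cite{He}.

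The rest of this section gives the hypotheses and the theorem. Section \ref{s:proof} contains the proof.

\subsection{Equations and assumptions}

\subsubsection{Traveling-wave equation and structural assumptions}

Set $b(\zeta)=\zeta^3+\eps\zeta^2+\delta\zeta-c$, so that \eqref{e:KS} becomes $\d_tu+\d_x(b(\d_x)u+f(u))=0$. Let $\bar u$ be a steady $1$-periodic solution. Then
\begin{equation}\label{e:profile}
b(\d_x)\bar u+f(\bar u)=q
\end{equation}
for some constant $q$. We keep the labels of \cite{BJNRZ} for the hypotheses, the first of which is
\begin{itemize}
\item[(H1)] $f\in C^{K+1}(\R)$, with $K\ge5$.
\end{itemize}
By \eqref{e:profile}, it implies $\bar u\in C^{K+4}$.

\subsubsection{Linearized equations and the Bloch transform}

Let $B=b(\d_x)+f'(\bar u)$. The linearized operator and its integrated form are
\[
L=-\d_xB,\qquad A=-B\d_x .
\]
Differentiating \eqref{e:profile} gives $B\bar u'=0$, and hence
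\begin{equation}\label{e:kernel}
A1=A\bar u=0 .
\end{equation}

With $\hat g(\xi)=\frac1{2\pi}\int_\R e^{-i\xi x}g(x)\,dx$, the Bloch transform and its inverse are
\[
\check g(\xi,x)=\sum_{k\in\Z}e^{2\pi ikx}\hat g(\xi+2\pi k),\qquad
g(x)=\int_{-\pi}^{\pi}e^{i\xi x}\check g(\xi,x)\,d\xi .
\]
We write $H^m_\per$ for the Sobolev spaces of $1$-periodic functions and $L^p_\xi$ for $L^p([-\pi,\pi])$. All other spaces are taken over $\R$. Parseval's identity and the embedding $H^1_\per\subset L^\infty$ give
\begin{equation}\label{e:bloch}
\|g\|_{H^m}\simeq\|\check g\|_{L^2_\xi(H^m_\per)},\qquad
\|g\|_{W^{m,\infty}}\le C\|\check g\|_{L^1_\xi(H^{m+1}_\per)} .
\end{equation}
The transform turns $\d_x$, $L$ and $A$ into the operators
\[
D_\xi=\d_x+i\xi,\qquad L_\xi=e^{-i\xi x}Le^{i\xi x},\qquad A_\xi=e^{-i\xi x}Ae^{i\xi x}
\]
on periodic functions, and $L_\xi D_\xi=D_\xi A_\xi$. The spectrum of $L$ on $L^2$ is the union over $\xi\in[-\pi,\pi]$ of the spectra of $L_\xi$ on $L^2_\per$; see \cite{Ga}.

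\subsubsection{Spectral stability assumptions}

We assume that $\bar u$ is diffusively spectrally stable:
\begin{itemize}
\item[(D1)] $\sigma(L)\subset\{\Re\lambda<0\}\cup\{0\}$.
\item[(D2)] There is $\theta>0$ such that $\sigma(L_\xi)\subset\{\Re\lambda\le-\theta\xi^2\}$ for all $|\xi|\le\pi$.
\item[(D3)] The eigenvalue $0$ of $L_0$ has algebraic multiplicity two.
\end{itemize}
These conditions force $\bar u$ to be nonconstant, since at a constant state the symbol of $L$ has real part $\delta\xi^2-\xi^4$. As the proof of Lemma \ref{l:spec} shows, the two eigenvalues of $L_\xi$ issuing from $0$ have the form $\lambda_j(\xi)=-ia_j\xi+o(\xi)$, $j=1,2$. Our last hypothesis is
\begin{itemize}
\item[(H3)] $a_1\ne a_2$.
\end{itemize}

\subsection{Main result}

\begin{theorem}\label{main}
Let $\bar u$ be a steady $1$-periodic solution of \eqref{e:KS} satisfying {\rm(H1)}, {\rm(H3)} and {\rm(D1)--(D3)}. There are $\eps_0,C>0$ with the following property. If $E_0:=\|\tilde u_0-\bar u\|_{L^1\cap H^K}\le\eps_0$, then \eqref{e:KS} has a global solution $\tilde u$ with $\tilde u(\cdot,0)=\tilde u_0$, and there is a phase $\psi(\cdot,t)\in W^{K,\infty}$ such that, for all $t\ge0$ and $2\le p\le\infty$,
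\begin{align}
\|\tilde u(\cdot+\psi(\cdot,t),t)-\bar u\|_{L^p}+\|(\psi_t,\psi_x)(\cdot,t)\|_{L^p}
&\le CE_0(1+t)^{-\frac12\left(1-\frac1p\right)},\label{e:Lp}\\
\|\tilde u(\cdot+\psi(\cdot,t),t)-\bar u\|_{H^K}+\|(\psi_t,\psi_x)(\cdot,t)\|_{H^K}
&\le CE_0(1+t)^{-\frac14},\label{e:HK}\\
\|\tilde u(\cdot,t)-\bar u\|_{L^\infty}+\|\psi(\cdot,t)\|_{L^\infty}&\le CE_0 .\label{e:bdd}
\end{align}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{BJNRZ} without two of its hypotheses, which we do not need. They are (H2), a transversality condition for the profile equation, and (H4), the presence of a Jordan block for $L_0$. That they can be omitted is known from \cite{JNRZ}. In the arXiv version of \cite{BJNRZ}, the norm on the right of \eqref{e:bdd} is misprinted as taken at time $t$; the bound proved there is \eqref{e:bdd}.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{s:proof}

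The hypotheses of Theorem \ref{main} are in force throughout. Constants $C$ depend only on the equation, on $\bar u$ and on $K$.

\subsection{Spectral preparation}

\begin{lemma}\label{l:spec}
There are $\xi_0\in(0,\pi)$, $\theta>0$ and, for $|\xi|\le\xi_0$, a spectral projection $P(\xi)=P_1(\xi)+P_2(\xi)$ of $A_\xi$ with the following properties.
\begin{itemize}
\item[\rm(i)] The operators $P_j(\xi):L^2_\per\to H^{K+4}_\per$ are bounded and analytic in $\xi$. The range of $P(0)$ is spanned by $1$ and $\bar u$.
\item[\rm(ii)] $A_\xi P_j(\xi)=\lambda_j(\xi)P_j(\xi)$, where $\lambda_j(\xi)=-ia_j\xi+\cO(\xi^2)$, $a_j\in\R$, and $\Re\lambda_j(\xi)\le-\theta\xi^2$.
\item[\rm(iii)] Set $P(\xi)=P_j(\xi)=0$ for $|\xi|>\xi_0$. Then for all $|\xi|\le\pi$ and $t>0$,
\[
\|e^{tA_\xi}(1-P(\xi))g\|_{H^{K+1}_\per}\le Ce^{-\theta t}\min\big\{\|g\|_{H^{K+1}_\per},\ t^{-3/4}\|g\|_{H^{K-2}_\per}\big\}.
\]
\end{itemize}
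\end{lemma}

\begin{proof}
The operator $A_\xi+\d_x^4$ has order at most three, has $C^K$ coefficients, and is polynomial in $\xi$. So for $0\le m\le K$ the operator $A_\xi$ on $H^m_\per$, with domain $H^{m+4}_\per$, has compact resolvent and is sectorial uniformly in $\xi$. Moreover, its Riesz projection for a contour avoiding the spectrum has locally constant rank and is analytic in $\xi$ as a map $H^m_\per\to H^{m+4}_\per$. See \cite[\S1.3]{He} and \cite[Ch.~VII, \S\S1--2]{Ka}. The same holds for $L_\xi$ on $L^2_\per$. By elliptic regularity the generalized eigenfunctions of $A_\xi$ lie in $H^{K+4}_\per$, so its spectrum does not depend on $m$.

For $0<|\xi|\le\pi$ the map $D_\xi:H^{m+1}_\per\to H^m_\per$ is invertible. Since $L_\xi D_\xi=D_\xi A_\xi$, the operators $A_\xi$ and $L_\xi$ then have the same eigenvalues, with the same algebraic multiplicities. For $\xi=0$, an eigenfunction of $A_0$ with nonzero eigenvalue is nonconstant, so its derivative is an eigenfunction of $L_0$ with the same eigenvalue.

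Fix a closed disc about $0$ containing no other eigenvalue of $A_0$ or $L_0$. For small $\xi$, let $P(\xi)$ be the Riesz projection of $A_\xi$ for this disc. By (D3) and the previous paragraph it has rank two for small $\xi\ne0$, hence also for $\xi=0$. By \eqref{e:kernel}, the range of $P(0)$ is therefore spanned by $1$ and $\bar u$, and $A_0P(0)=0$.

For small $\xi$, the functions $P(\xi)1$ and $P(\xi)\bar u$ form a basis of the range of $P(\xi)$, and they are analytic in $\xi$ with values in $H^{K+4}_\per$. The matrix of $A_\xi$ in this basis is analytic and vanishes at $\xi=0$, so it equals $\xi M(\xi)$ with $M$ analytic. Thus $\lambda_j(\xi)=-ia_j\xi+o(\xi)$, where the $-ia_j$ are the eigenvalues of $M(0)$. These are distinct by (H3), so the eigenvalues and eigenprojections of $M(\xi)$ are analytic near some interval $[-\xi_0,\xi_0]$. Composing these eigenprojections with $P(\xi)$ defines $P_1(\xi)$ and $P_2(\xi)$. Assumption (D2) gives $\Re\lambda_j\le-\theta\xi^2$ for both signs of $\xi$, which forces $a_j\in\R$. This proves (i) and (ii).

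By (D1), (D2) and the second paragraph, the spectrum of $A_\xi$ on $\ker P(\xi)$ lies in $\{\Re\lambda<0\}$ for every $\xi$. We use uniform sectoriality and continuity of the resolvent on each of the compact sets $\{|\xi|\le\xi_0\}$ and $\{\xi_0\le|\xi|\le\pi\}$, taking $P=0$ on the latter. They show that $(\lambda-A_\xi)^{-1}(1-P(\xi))$ has norm at most $C/(1+|\lambda|)$ on $H^{K-2}_\per$, for $\lambda$ outside one fixed closed sector contained in $\{\Re\lambda<0\}$ and of opening less than $\pi$. After decreasing $\theta$, the contour integral for $S=e^{tA_\xi}(1-P(\xi))$ gives the usual bounds \cite[\S\S1.3, 1.5]{He}
\[
\|S\|_{H^{K-2}_\per\to H^{K-2}_\per}+\|S\|_{H^{K+2}_\per\to H^{K+2}_\per}
+t\,\|S\|_{H^{K-2}_\per\to H^{K+2}_\per}\le Ce^{-\theta t}.
\]
Interpolation yields (iii).
\end{proof}

\subsection{Linearized bounds}

Let $Y$ be the Banach space of real-valued $F\in C([0,\infty);H^{K-2})$ for which
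\[
\|F\|_Y:=\sup_{t\ge0}\,(1+t)^{3/4}\|F(t)\|_{H^{K-2}}<\infty .
\]
We solve the linear equation with datum $v_0$ and source $\d_xF$, and split the solution into a critical part $z-\psi\bar u'$ and a damped part $r$.

\begin{proposition}\label{p:lin}
There is a linear map sending each real pair $(v_0,F)\in(L^1\cap H^K)\times Y$ to real functions $z,\psi\in C^1([0,\infty);H^{K+3})$ and $r,G\in C([0,\infty);H^K)$ such that
\begin{equation}\label{e:lin}
\begin{gathered}
(\d_t-L)(z-\psi\bar u')=\d_xG,\qquad(\d_t-L)r=\d_x(F-G),\\
\psi(0)=0,\qquad z(0)+r(0)=v_0 .
\end{gathered}
\end{equation}
With $V:=(z,\psi_x,\psi_t)$ and $E:=\|v_0\|_{L^1\cap H^K}+\|F\|_Y$, they satisfy, for all $t\ge0$,
\begin{align}
\|(r,G)(t)\|_{H^K}&\le CE(1+t)^{-3/4},\label{e:r}\\
\|\psi(t)\|_{L^\infty}&\le CE,\label{e:psi}\\
(1+t)^{1/4}\|V(t)\|_{H^{K+2}}+(1+t)^{1/2}\|V(t)\|_{W^{K+2,\infty}}&\le CE.\label{e:V}
\end{align}
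\end{proposition}

\begin{proof}
For $\xi\neq0$, solve the integrated equation by setting
\[
W(\xi,t)=e^{tA_\xi}W_0(\xi)+\int_0^te^{(t-s)A_\xi}\check F(\xi,s)\,ds,
\qquad W_0(\xi)=D_\xi^{-1}\check v_0(\xi)=\frac{\hat v_0(\xi)}{i\xi}+R(\xi).
\]
Here $R(\xi)=\sum_{k\ne0}\frac{\hat v_0(\xi+2\pi k)}{i(\xi+2\pi k)}e^{2\pi ikx}$. Since $|\hat v_0|\le E$ and $|\xi+2\pi k|\ge\pi|k|$, we have
\[
\|R(\xi)\|_{L^2_\per}\le CE,\qquad \|R(\xi)\|_{H^{K+1}_\per}\le C\|\check v_0(\xi)\|_{H^K_\per}.
\]
Define $w$, $r$ and $G$ by
\[
\check w=D_\xi PW,\qquad \check r=D_\xi(1-P)W,\qquad\check G=P\check F .
\]
As $L_\xi D_\xi=D_\xi A_\xi$, these satisfy
\begin{equation}\label{e:wr}
(\d_t-L)w=\d_xG,\qquad(\d_t-L)r=\d_x(F-G),\qquad w(0)+r(0)=v_0 .
\end{equation}
We shall use the following elementary bounds, the second for $k=0,1$ and the third for $0\le\alpha<1$:
\begin{equation}\label{e:calc}
\begin{gathered}
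\|\xi e^{-\theta\xi^2t}\|_{L^\infty_\xi}\le C(1+t)^{-\frac12},\qquad
\|\xi^ke^{-\theta\xi^2t}\|_{L^2_\xi}\le C(1+t)^{-\frac14-\frac k2},\\
\int_0^t(1+t-s)^{-\alpha}(1+s)^{-\frac34}\,ds\le C(1+t)^{\frac14-\alpha}.
\end{gathered}
\end{equation}

\emph{(i) The damped part.}
Since $P(0)1=1$, we have $(1-P(\xi))1=\cO(\xi)$ in $H^{K+1}_\per$. This cancels the singularity of $W_0$, so that $\|(1-P)W_0\|_{H^{K+1}_\per}\le C\|\check v_0\|_{H^K_\per}$. Lemma \ref{l:spec}(iii) and \eqref{e:bloch} now show that $r$ is continuous in $H^K$ and that
\[
\|r(t)\|_{H^K}\le Ce^{-\theta t}\|v_0\|_{H^K}+C\int_0^t\frac{e^{-\theta(t-s)}}{(t-s)^{3/4}}\|F(s)\|_{H^{K-2}}\,ds\le CE(1+t)^{-3/4}.
\]
Also $\|G(t)\|_{H^K}\le C\|F(t)\|_{L^2}$ by Lemma \ref{l:spec}(i). This proves \eqref{e:r}.

\emph{(ii) The phase.}
The critical part $W^c:=PW$ vanishes for $|\xi|>\xi_0$, and otherwise equals
\begin{equation}\label{e:Wc}
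W^c=\sum_{j=1}^2\Big(e^{\lambda_jt}P_jW_0+\int_0^te^{\lambda_j(t-s)}P_j\check F(s)\,ds\Big).
\end{equation}
By Lemma \ref{l:spec}(i), there is a bounded linear functional $\ell$ on $L^2_\per$ with
\[
\d_xP(0)g=\ell(g)\,\bar u',\qquad\ell(1)=0 .
\]
Define $\phi$ by $\hat\phi=\ell(W^c)$ for $|\xi|\le\xi_0$ and $\hat\phi=0$ elsewhere. Write $\phi=\phi^0+\phi^F$ for the contributions of $W_0$ and $F$ in \eqref{e:Wc}. By Cauchy--Schwarz and \eqref{e:calc},
\[
\|\phi^F(t)\|_{L^\infty}\le\|\hat\phi^F(t)\|_{L^1}\le C\int_0^t(1+t-s)^{-1/4}\|F(s)\|_{L^2}\,ds\le CE .
\]
Next put $\kappa=\ell(P_1(0)1)$. Since $\ell(P(0)1)=0$, we have $\ell(P_2(0)1)=-\kappa$, and so
\begin{equation}\label{e:phi0}
\hat\phi^0(\xi,t)=\kappa\,\frac{e^{\lambda_1t}-e^{\lambda_2t}}{i\xi}\,\hat v_0(\xi)+\cO(E),\qquad|\xi|\le\xi_0 ,
\end{equation}
uniformly in $t$. We compare $\phi^0$ with
\[
\gamma(x,t)=\kappa\int_{x-a_2t}^{x-a_1t}\big(e^{\theta t\d_x^2}v_0\big)(y)\,dy,\qquad
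\hat\gamma(\xi,t)=\kappa\,\frac{e^{-ia_1\xi t}-e^{-ia_2\xi t}}{i\xi}\,e^{-\theta\xi^2t}\,\hat v_0(\xi),
\]
which satisfies $|\gamma|\le|\kappa|\,\|v_0\|_{L^1}$. For $|\xi|\le\xi_0$, the exponents $\lambda_jt$ and $-ia_j\xi t-\theta\xi^2t$ differ by $\cO(\xi^2t)$ and have real parts at most $-\theta\xi^2t$. Their exponentials therefore differ by $\cO(\xi^2te^{-\theta\xi^2t})$. For $|\xi|>\xi_0$ we have $\hat\phi^0=0$ and $|\hat\gamma|\le CEte^{-\theta\xi^2t}$. Hence
\[
\|\phi^0(t)-\gamma(t)\|_{L^\infty}\le\|\hat\phi^0(t)-\hat\gamma(t)\|_{L^1}
\le CE+CE\int_\R t|\xi|e^{-\theta\xi^2t}\,d\xi\le CE .
\]
Thus $\|\phi(t)\|_{L^\infty}\le CE$. At $t=0$, \eqref{e:phi0} gives $\hat\phi(\xi,0)=\cO(E)$, so that also $\|\phi(0)\|_{H^{K+4}}\le CE$.

\emph{(iii) Decay of the critical part.}
Since $W^c=PW^c$, the Bloch transforms of the three components of $V^c:=(w-\phi\bar u',\phi_x,\phi_t)$ are
\[
\big(D_\xi P(\xi)-\d_xP(0)\big)W^c,\qquad i\xi\,\ell(W^c),\qquad \ell(\d_tW^c),
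\]
where $\d_tW^c=(\lambda_1P_1+\lambda_2P_2)W^c+P\check F$. By Lemma \ref{l:spec}, each of them is bounded in $H^{K+3}_\per$ by $C|\xi|\,\|W^c\|_{L^2_\per}+C\|\check F\|_{L^2_\per}$. So \eqref{e:Wc} gives
\[
\|\check V^c(\xi,t)\|_{H^{K+3}_\per}\le CEe^{-\theta\xi^2t}
+C\int_0^t|\xi|e^{-\theta\xi^2(t-s)}\|\check F(\xi,s)\|_{L^2_\per}\,ds+C\|\check F(\xi,t)\|_{L^2_\per}.
\]
We take the $L^2_\xi$ and $L^1_\xi$ norms of this inequality, always measuring $\check F$ in $L^2_\xi$. By \eqref{e:bloch} and by \eqref{e:calc} with $\alpha=\frac12$ and $\alpha=\frac34$ respectively, we get
\[
\|V^c(t)\|_{H^{K+3}}\le CE(1+t)^{-1/4},\qquad\|V^c(t)\|_{W^{K+2,\infty}}\le CE(1+t)^{-1/2}.
\]
By dominated convergence, $\d_tW^c$ is continuous in $t$ with values in $L^2_\xi(H^{K+4}_\per)$. Hence $w,\phi\in C^1([0,\infty);H^{K+3})$.

Finally, set
\[
\psi(t)=e^{-t}\phi(0)-\phi(t),\qquad z=w+\psi\bar u'=(w-\phi\bar u')+e^{-t}\phi(0)\bar u' .
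\]
Then \eqref{e:wr} gives \eqref{e:lin}, and steps (ii) and (iii) give \eqref{e:psi} and \eqref{e:V}. The coefficients and data in \eqref{e:lin} are real, so we may replace $z,\psi,r,G$ by their real parts.
\end{proof}

\subsection{Nonlinear preparations}

For $\|\psi\|_{W^{K,\infty}}\le\frac12$, let
\[
J=1+\psi_x,\qquad T_\psi g=g\circ({\rm Id}+\psi)^{-1}.
\]
If $\psi$ and $g$ also depend on a parameter $s$, differentiating $(T_\psi g)(x+\psi)=g(x)$ gives
\begin{equation}\label{e:chain}
\d_xT_\psi g=T_\psi\big(J^{-1}g_x\big),\qquad
\d_sT_\psi g=T_\psi\big(g_s-\psi_sJ^{-1}g_x\big).
\end{equation}
Since $\frac12\le J\le\frac32$, the operators $T_\psi^{\pm1}$ are bounded on $L^p$. We iterate the first identity, and integrate the second along the segment joining two such phases $\psi_1,\psi_2$. This gives, for $p\in\{2,\infty\}$ and $0\le m\le K$,
\begin{equation}\label{e:T}
\begin{aligned}
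\|T_\psi^{\pm1}g\|_{W^{m,p}}&\le C\|g\|_{W^{m,p}},\\
\|(T_{\psi_1}-T_{\psi_2})g\|_{W^{K-2,p}}&\le C\|\psi_1-\psi_2\|_{W^{K,\infty}}\|g\|_{W^{K-1,p}} .
\end{aligned}
\end{equation}

Now let $(z,\psi,r,G)$ be given by Proposition \ref{p:lin}, and write $Z=(V,V_x,V_{xx},V_{xxx})$. Assume $E$ is so small that $\|\psi\|_{W^{K,\infty}}\le\frac12$ and $|Z|\le\frac12$ at all times. In line with \eqref{e:ansatz}, we set
\begin{equation}\label{e:def}
v=z/J,\qquad U=T_\psi(\bar u+v),\qquad\tilde u=U+r .
\end{equation}
By \eqref{e:lin}, $\tilde u(0)=\bar u+v_0$ and $r\in C^1([0,\infty);H^{K-4})$. As $K\ge5$, the function $\tilde u$ is $C^1$ in $t$ and $C^4$ in $x$.

The Jacobian in the definition of $v$ will keep the equation in conservation form, with flux
\[
\Phi(x,Z):=b(J^{-1}\d_x)(\bar u+v)+f(\bar u+v)-q-\psi_tv .
\]
The right side is indeed a function of $x$ and $Z$ alone, and we never need to expand it. By (H1) and $\bar u\in C^{K+4}$, it is $C^{K+1}$ on $\R\times\{|Z|\le\frac12\}$ and periodic in $x$. By \eqref{e:profile}, $\Phi(x,0)=0$. Denote its Taylor remainder by
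\[
\cQ:=\Phi(x,Z)-\Phi_Z(x,0)Z .
\]

\begin{lemma}\label{l:res}
The function $\tilde u$ in \eqref{e:def} satisfies
\[
\d_t\tilde u+\d_x\big(b(\d_x)\tilde u+f(\tilde u)\big)=\d_x\big(F-\cN(v_0,F)\big),
\]
where
\begin{equation}\label{e:N}
\cN(v_0,F):=(1-T_\psi)G-T_\psi\cQ-hr,\qquad h:=\int_0^1\big(f'(U+sr)-f'(\bar u)\big)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Write $w=z-\psi\bar u'$. To find the linear part of $\Phi$, replace $(z,\psi)$ by $(sz,s\psi)$ and differentiate at $s=0$. The derivative of $v$ is $z$. The derivative of $J^{-1}\d_x$ is $-\psi_x\d_x$, which is the commutator $[\psi\d_x,\d_x]$. By the product rule, the derivative of $b(J^{-1}\d_x)$ is then $[\psi\d_x,b(\d_x)]$. Since $B\bar u'=0$, we obtain
\begin{equation}\label{e:cancel}
\Phi_Z(x,0)Z=Bz+[\psi\d_x,b(\d_x)]\bar u=Bz+\psi B\bar u'-B(\psi\bar u')=Bw .
\end{equation}
The first equation in \eqref{e:lin} therefore reads $w_t+\d_x\Phi=\d_x(G+\cQ)$. Using \eqref{e:chain} and $z_t=Jv_t+\psi_{xt}v$, we find
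\begin{align*}
\d_tU+\d_x\big(b(\d_x)U+f(U)\big)
&=T_\psi\Big(J^{-1}\big[Jv_t-\psi_t(\bar u'+v_x)+\d_x(\Phi+\psi_tv)\big]\Big)\\
&=T_\psi\Big(J^{-1}\big[w_t+\d_x\Phi\big]\Big)=\d_xT_\psi(G+\cQ).
\end{align*}
Since $f(U+r)-f(U)=f'(\bar u)r+hr$, the second equation in \eqref{e:lin} reads
\[
\d_tr+\d_x\big(b(\d_x)r+f(U+r)-f(U)\big)=\d_x(F-G+hr).
\]
Adding the last two identities proves the lemma.
\end{proof}

\begin{remark}
The quasilinear term $\cQ$ involves only the critical part $V$, for which \eqref{e:V} provides derivatives to spare. The other two terms of $\cN$ contain no derivative of $r$. They gain no decay from the phase, but by \eqref{e:r} they need none.
\end{remark}

\subsection{Nonlinear iteration}

It remains to solve $F=\cN(v_0,F)$. We measure pairs $(v_0,F)$ by the norm $E$ of Proposition~\ref{p:lin}.

\begin{lemma}\label{l:lip}
There are $\eta_0,C_0>0$ such that the following holds. If two pairs $(v_{0,i},F_i)$, $i=1,2$, have norms at most $\eta\le\eta_0$ and their difference has norm $d$, then $\cN(v_{0,i},F_i)\in Y$ and
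\[
\|\cN(v_{0,1},F_1)-\cN(v_{0,2},F_2)\|_Y\le C_0\,\eta\,d .
\]
\end{lemma}

\begin{proof}
Subscripts $1,2$ refer to the two pairs, and $T_i=T_{\psi_i}$. By linearity, \eqref{e:r}--\eqref{e:V} hold for differences with $E$ replaced by $d$. In particular $\|\psi_i\|_{W^{K,\infty}}\le C\eta$ and $\|\psi_1-\psi_2\|_{W^{K,\infty}}\le Cd$. We use two consequences of the product and chain rules. First, $\|g_1g_2\|_{H^m}\le C\|g_1\|_{W^{m,\infty}}\|g_2\|_{H^m}$. Second, substitution into a $C^{m+1}$ function, which may depend periodically on $x$, is Lipschitz on bounded subsets of $W^{m,\infty}$. We fix $t$ and treat the three terms of \eqref{e:N} in turn.

\emph{(i)} By \eqref{e:T}, \eqref{e:r} and $T_0=1$ (the case $\psi=0$), the difference
\[
(1-T_1)G_1-(1-T_2)G_2=(1-T_1)(G_1-G_2)-(T_1-T_2)G_2
\]
has $H^{K-2}$ norm at most $C\eta d(1+t)^{-3/4}$.

\emph{(ii)} We have
\[
\cQ_1-\cQ_2=\int_0^1\big(\Phi_Z(x,sZ_1+(1-s)Z_2)-\Phi_Z(x,0)\big)\,ds\;(Z_1-Z_2).
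\]
Since $\Phi_Z$ is $C^K$, \eqref{e:V} gives
\[
\|\cQ_1-\cQ_2\|_{H^{K-1}}\le C\max_i\|V_i\|_{W^{K+2,\infty}}\|V_1-V_2\|_{H^{K+2}}\le C\eta d(1+t)^{-3/4}.
\]
Comparison with the zero pair gives $\|\cQ_2\|_{H^{K-1}}\le C\eta^2(1+t)^{-3/4}$. By \eqref{e:T}, the difference
\[
T_1\cQ_1-T_2\cQ_2=T_1(\cQ_1-\cQ_2)+(T_1-T_2)\cQ_2
\]
therefore has $H^{K-2}$ norm at most $C\eta d(1+t)^{-3/4}$.

\emph{(iii)} By \eqref{e:T} and Sobolev embedding, both
\[
U_1-U_2=T_1(v_1-v_2)+(T_1-T_2)(\bar u+v_2)
\]
and $r_1-r_2$ have $W^{K-2,\infty}$ norm at most $Cd$. Hence $\|h_1-h_2\|_{W^{K-2,\infty}}\le Cd$. As $h=0$ for the zero pair, also $\|h_1\|_{W^{K-2,\infty}}\le C\eta$. By \eqref{e:r}, the difference
\[
h_1r_1-h_2r_2=h_1(r_1-r_2)+(h_1-h_2)r_2
\]
has $H^{K-2}$ norm at most $C\eta d(1+t)^{-3/4}$.

This proves the inequality. The same three decompositions, applied to one pair at two different times, show that $\cN(v_0,F)$ is continuous in $H^{K-2}$, by the time regularity stated in Proposition \ref{p:lin}.
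\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v_0=\tilde u_0-\bar u$ and $\eps_0=\min\{\eta_0/2,1/(4C_0)\}$. On the ball $\|F\|_Y\le E_0$ we apply Lemma \ref{l:lip} with $\eta=2E_0$. Since $\cN(0,0)=0$, it gives $\|\cN(v_0,F)\|_Y\le4C_0E_0^2\le E_0$. It also shows that $F\mapsto\cN(v_0,F)$ has Lipschitz constant at most $2C_0E_0\le\frac12$. This map therefore has a fixed point $F$ in the ball. By Lemma \ref{l:res}, the corresponding $\tilde u$ is a global classical solution of \eqref{e:KS} with $\tilde u(0)=\tilde u_0$, and \eqref{e:r}--\eqref{e:V} hold with $E\le2E_0$. In particular $\psi(t)\in W^{K,\infty}$.

By \eqref{e:def},
\[
\tilde u(\cdot+\psi(\cdot,t),t)-\bar u=z/J+T_\psi^{-1}r .
\]
So \eqref{e:r}, \eqref{e:V} and \eqref{e:T} give \eqref{e:HK}, as well as \eqref{e:Lp} for $p=2$ and $p=\infty$. The other values of $p$ follow from $\|g\|_{L^p}\le\|g\|_{L^2}^{2/p}\|g\|_{L^\infty}^{1-2/p}$. Finally, ${\rm Id}+\psi$ is onto, so
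\[
\|\tilde u(\cdot,t)-\bar u\|_{L^\infty}\le\|\tilde u(\cdot+\psi(\cdot,t),t)-\bar u\|_{L^\infty}+\|\bar u'\|_{L^\infty}\|\psi(t)\|_{L^\infty}.
\]
Together with \eqref{e:psi}, this gives \eqref{e:bdd}.
\end{proof}

\end{document}
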